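\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage}
\usepackage[bookmarks=false]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mg}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Separated Nets in Lie Groups and in Groups with Property $H_T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which connected Lie groups contain separated nets that are not biLipschitz equivalent. A non-compact connected Lie group has continuum many biLipschitz classes of nets if it is amenable, unimodular and not quasi-isometric to $\R$, and it has one class otherwise. This follows from a theorem on amenable groups with Shalom's property $H_T$, which also covers polycyclic groups. We further show that seven is the least dimension of a nilpotent Lie group containing two lattices that are not biLipschitz equivalent.
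\end{abstract}
\maketitle

\section{Introduction}

Call a subset $Y$ of a metric space a \emph{separated net} if distinct points of $Y$ are at least a fixed positive distance apart and every point of the space lies within a fixed distance of $Y$. All nets in a given space are quasi-isometric. We study a finer relation.

\begin{defi}[BL equivalence]
Two nets are \emph{BL equivalent} if there is a bijection between them that is Lipschitz and has a Lipschitz inverse.
\end{defi}

Gromov \cite{Gr} asked when all nets in a space are BL equivalent. They are in $\R$, and Whyte \cite{Wh} proved that they are in non-amenable spaces of bounded geometry. Burago--Kleiner \cite{BK} and McMullen \cite{McM} found inequivalent nets in $\R^n$ for $n\geq2$, and Magazinov \cite{Mag} found continuum many. Dymarz, Kelly, Li and Lukyanenko \cite{DKLL} constructed inequivalent nets in every simply connected nilpotent Lie group of dimension at least two, and more generally in groups of superlinear polynomial growth.

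In exponential growth, examples are due to Dymarz \cite{Dy} for lamplighter groups, and to Dymarz--Navas \cite{DN} for $SOL$, some of its higher rank analogues, and the solvable Baumslag--Solitar groups. These proofs depend on a description of all quasi-isometries of the group. We give an argument that needs no such description and settles the question for all connected Lie groups.

\subsection{Summary of Results}

All groups are second countable, locally compact and compactly generated. Each carries a proper left-invariant metric that induces its topology and is quasi-isometric to a word metric. For connected Lie groups we use a Riemannian metric.

\medskip
\noindent{\bf Arbitrary nets.} Our first result is a complete dichotomy.

\begin{thm}\label{thm:Lie}
Let $G$ be a non-compact connected Lie group. If $G$ is amenable, unimodular and not quasi-isometric to $\R$, then it has exactly $2^{\aleph_0}$ BL classes of separated nets. Otherwise it has exactly one.
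\end{thm}

Following Shalom \cite{Sh}, a group has \emph{property $H_T$} if, in each continuous unitary representation without non-zero invariant vectors, every continuous $1$-cocycle is a locally uniform limit of coboundaries. In \S\ref{sec:BL} we deduce Theorem \ref{thm:Lie} from the following.

\begin{thm}\label{thm:HT}
Suppose that $G$ is quasi-isometric to an amenable unimodular group with property $H_T$. If $G$ is neither compact nor quasi-isometric to $\R$, then it has $2^{\aleph_0}$ BL classes of separated nets.
\end{thm}

\begin{cor}\label{cor:poly}
A virtually polycyclic group that is not virtually cyclic contains $2^{\aleph_0}$ pairwise BL inequivalent separated nets.
\end{cor}

Lamplighter groups over $\Z$ with finite lamps and solvable Baumslag--Solitar groups have property $H_T$ \cite[\S5]{Sh}, so Theorem \ref{thm:HT} applies to them as well.

\begin{remark}
We borrow from \cite{BK} the plan of forcing ever greater stretching by alternating densities inside thin tubes. Differentiation is replaced by averaging, as in \cite{Sh}, together with a form of the div-curl lemma \cite{Mu}. Mean slopes of quasi-isometries also appear in \cite{MST} and \cite{OAI}. The preprint \cite{OAI} obtains them from $H_T$ and goes on to prove that quasi-isometries of unimodular triangulable Lie groups act affinely on height, up to bounded error. That theorem would give another route to the exponential growth case of Theorem \ref{thm:Lie}. We do not use it.
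\end{remark}

\noindent{\bf Lattices.} Let $G$ be a nilpotent Lie group, always assumed connected and simply connected. The \emph{$\Lambda$-nets} of \cite{DKLL} are the sets $\lambda_1\Z\times\dots\times\lambda_n\Z$ in exponential coordinates. Following \cite{BK2}, that paper asks whether all lattices, or all $\Lambda$-nets, in $G$ are BL equivalent. Burago \cite{Bu}, using a construction he proposed with Ivanov, recently gave a counterexample of dimension eight. It rests on a computer calculation in the filtered cohomology ring. We find the least possible dimension.

\begin{thm}\label{thm:seven}
In a nilpotent Lie group of dimension at most six, all lattices and $\Lambda$-nets are BL equivalent. There is a seven-dimensional nilpotent Lie group, admitting lattices, in which two lattices or $\Lambda$-nets are BL equivalent if and only if they have the same covolume.
\end{thm}

The proof, in \S\ref{sec:nil}, uses a different invariant. When the asymptotic cone is rigid, we show that quasi-isometries preserve the first-order deviation of the Lie algebra from its associated graded algebra (Theorem \ref{thm:rigid}). For our example this invariant is computed by hand.

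We leave two general problems open. The first is from \cite{DN}.

\begin{question}
Does every finitely generated amenable group that is not virtually cyclic contain inequivalent nets? If all $\Lambda$-nets in a nilpotent Lie group are BL equivalent, must the group have an automorphism that changes volume?
\end{question}

\section{Amenable groups with property $H_T$}\label{sec:HT}

In this section $G$ is non-compact, amenable and unimodular, and has property $H_T$. Functions and quasi-isometries are Borel, and integrals are taken against Haar measure.

\subsection{Gradients and flows}

Fix a continuous, symmetric, compactly supported probability density that is positive on a compact generating neighborhood of $1$, and let $\mu$ be its convolution square. Put
\[
\nabla_g\varphi(x)=\varphi(xg)-\varphi(x),\quad
|\nabla\varphi|^2=\int|\nabla_s\varphi|^2\mu(s)\,ds,\quad
P\varphi(x)=\int\varphi(xs)\mu(s)\,ds.
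\]
Then $0\le P\le1$ on $L^2(G)$, and $\|\nabla_g\varphi\|_p\le C(1+d(1,g))\|\nabla\varphi\|_p$ for $p=1,2$. We will use the identity
\begin{equation}\label{e:P}
\nabla_gP\varphi(x)=\int\nabla_s\varphi(x)\big(\mu(g^{-1}s)-\mu(s)\big)\,ds.
\end{equation}
A \emph{weight} is a bounded, compactly supported function $\chi\ge0$.

Let $V=\operatorname{Hom}(G,\R)^*$ and let $b:G\to V$ be the canonical homomorphism. The space $V$ is finite-dimensional. Since $G$ does not have property (T), some unitary representation has non-zero reduced first cohomology \cite[Theorem 6.1]{Sh0}, so $H_T$ gives $V\ne0$. Choose the inner product on $V$ for which $\int b(s)\otimes b(s)\mu(s)\,ds=I$, where $V\otimes V$ is identified with $\operatorname{End}V$. We regard elements of $V^*$ also as functions on $G$.

A \emph{flow} is a bounded antisymmetric function $J(x,y)$, real or $V$-valued, that vanishes when $d(x,y)$ is large and satisfies $\int J(x,y)\,dy=0$. Set
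\[
\pair{du}{J}(x)=\int(u(y)-u(x))\otimes J(x,y)\,dy.
\]
For example, $J_0(x,y)=\mu(x^{-1}y)b(x^{-1}y)$ is a flow with $\pair{db}{J_0}=I$. For a weight $\chi$ and a bounded function $\omega$,
\begin{equation}\label{e:parts}
\Big|\int\chi\pair{d\omega}{J}\Big|
=\Big|\iint(\chi(x)-\chi(y))\,\omega(y)\otimes J(x,y)\Big|
\le C\|\omega\|_\infty\|\nabla\chi\|_1.
\end{equation}
Let $0\ne w\in V^*$, let $r\ge1$, and let $h$ be a smooth periodic function of mean zero, with primitive $H$. Applying \eqref{e:parts} to $\omega=rH(w/r)$ and using Taylor's formula, we get
\begin{equation}\label{e:osc}
\Big|\int\chi\,h(w/r)\pair{dw}{J}\Big|\le C\big(r^{-1}\|\chi\|_1+r\|\nabla\chi\|_1\big).
\end{equation}
A suitable component $J$ of $J_0$ has $\pair{dw}{J}=1$, so in particular
\begin{equation}\label{e:equi}
\Big|\int\chi\,h(w/r)\Big|\le C\big(r^{-1}\|\chi\|_1+r\|\nabla\chi\|_1\big).
\end{equation}

\begin{defi}[Jacobians]
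A \emph{density} is a function $\rho:G\to[1,2]$. It is an \emph{$L$-Jacobian}, realized by $(F,k)$, if $F$ is an $(L,L)$-quasi-isometry of $G$, the function $k:G\times G\to[0,L]$ vanishes unless $d(F(x),x')\le L$, and
\[
\int k(x,x')\,dx'=\rho(x),\qquad\int k(x,x')\,dx=1.
\]
We then write $u=b\circ F$.
\end{defi}

\begin{lemma}\label{l:flow}
In this situation there is a $V$-valued flow $J$, with size and range bounded in terms of $L$, such that $|\int\chi(\pair{du}{J}-\rho I)|\le C_L\|\nabla\chi\|_1$ for all weights $\chi$.
\end{lemma}

\begin{proof}
Put $J(x,y)=\iint k(x,x')k(y,y')J_0(x',y')\,dx'dy'$. This is a flow because $\int k(y,y')\,dy=1$. Write $u(x)=b(x')+a(x,x')$, so that $a$ is bounded where $k>0$. Then $\int\chi\pair{du}{J}$ splits into three terms. The term containing $b(y')-b(x')$ equals $(\int\chi\rho)I$. The term containing $a(x,x')$ vanishes on integrating in $y$ and then $y'$. The term containing $a(y,y')$ would vanish in the same way if $\chi(x)$ were replaced by $\chi(y)$, so it is $O(\|\nabla\chi\|_1)$.
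\end{proof}

\subsection{Mean slopes}

Here and in \S\ref{sec:nonjac}, limits in $n$ are taken along a fixed non-principal ultrafilter. A \emph{Reiter sequence} is a sequence of weights with $\|\chi_n\|_1=1$ and $\|\nabla\chi_n\|_1\to0$. Such sequences exist by amenability and unimodularity. Given one, set
\[
\E\varphi=\lim_n\int\chi_n\varphi_n
\]
for uniformly bounded sequences $\varphi=(\varphi_n)$. Modulo those with $\E|\varphi|=0$, these sequences form the ultraproduct of the algebras $L^\infty(G,\chi_n\,dx)$, which is $L^\infty(\Omega)$ for a probability space $\Omega$. Right translations and $P$ act termwise and preserve $\E$.

Call $\varphi$ \emph{slow} if $\E|\nabla\varphi|^2=0$, or equivalently $P\varphi=\varphi$. Slow functions form a von Neumann subalgebra, and $\bar\varphi$ denotes conditional expectation onto it. If $\psi$ is slow, then
\begin{equation}\label{e:slow}
\|\nabla(\chi_n\psi_n)\|_1\to0.
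\end{equation}
Let $\cH\subset L^2(\Omega)$ be the closure of the bounded sequences that are \emph{equicontinuous}, meaning that $\sup_n\|\nabla_g\varphi_n\|_\infty\to0$ as $g\to1$. It contains the range of $P$. The representation of $G$ on $\cH$ is continuous, and its invariant vectors form the $L^2$-closure of the slow functions.

\begin{lemma}\label{l:slope}
Fix a Reiter sequence and $L$-Jacobians $\rho_n$ realized by $(F_n,k_n)$, with associated $u_n$ and $J_n$. There is a slow $\operatorname{End}V$-valued function $B$ with the following properties.
\begin{enumerate}[(i)]
\item For every compact $Q\subset G$ and $\epsilon>0$ there is a bounded sequence $\omega$ with
\[
\E\sup_{g\in Q}|\nabla_g(u-\omega)-Bb(g)|^2<\epsilon.
\]
In particular $\overline{\nabla_gu}=Bb(g)$.
\item The matrix $K=\overline{\pair{db}{J}}$ satisfies $KB=\bar\rho I$.
\end{enumerate}
Both $B$ and $K$ are bounded in terms of $L$.
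\end{lemma}

\begin{proof}
By \eqref{e:P}, $g\mapsto\nabla_gPu$ is a continuous cocycle in $\cH\otimes V$. Its invariant part is a homomorphism, so it has the form $Bb(g)$, with $|B|\le C_L$. By $H_T$ the remaining part is a limit of coboundaries. Hence for any compact $Q'$ we can find a bounded equicontinuous $\omega_0$ making
\[
\E\int_{Q'}|\nabla_s(Pu-\omega_0)-Bb(s)|^2\,ds
\]
as small as we like. Here equicontinuity allows $\E$ to be exchanged with the integral. Now \eqref{e:P} and $Pb=b$ give the estimate in (i) for the bounded sequence $\omega=u-P(Pu-\omega_0)$. The last assertion of (i) holds because $\overline{\nabla_g\omega}=0$.

Take $Q$ to contain the range of the flows $J_n$. By (i), $\pair{du}{J}$ differs from $B\pair{db}{J}+\pair{d\omega}{J}$ by $O(\sqrt\epsilon)$ in $L^2(\Omega)$. By \eqref{e:slow}, \eqref{e:parts} and Lemma \ref{l:flow}, we have $\overline{\pair{d\omega}{J}}=0$ and $\overline{\pair{du}{J}}=\bar\rho I$. Thus $BK=\bar\rho I$. These are square matrices and $\bar\rho\ge1$, so (ii) follows.
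\end{proof}

\subsection{The case $\dim V=1$}

When $V=\R$, the gradient of a slowly varying function is nearly a multiple of $\nabla b$. A slope of modulus less than one therefore lowers Rayleigh quotients by a definite factor, and this limits the growth of $G$.

\begin{lemma}\label{l:poly}
Let $\dim V=1$. Suppose there are a Reiter sequence, $(L,L)$-quasi-isometries $F_n$ and functions $|\omega_n|\le M$ such that $\theta^2:=\E|\nabla(b\circ F-\omega)|^2<1$. Then $G$ has polynomial growth.
\end{lemma}

\begin{proof}
For $\varphi\in L^2(G)$ and an integer $N$, put $\varphi'=P^N\varphi$ and $\psi=\int\nabla_s\varphi'\,b(s)\mu(s)\,ds$. Then $\|\psi\|_2\le\|\nabla\varphi'\|_2\le\|\nabla\varphi\|_2$. We claim that for every compact $Q$ and $\epsilon>0$ there is an $N$ such that, for all $\varphi$,
\begin{equation}\label{e:uniform}
\|\nabla_g\varphi'-b(g)\psi\|_2+M\|\nabla_g\psi\|_2\le\epsilon\|\nabla\varphi\|_2\qquad(g\in Q).
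\end{equation}
Otherwise choose a counterexample $\varphi_N$ with $\|\nabla\varphi_N\|_2=1$ for each $N$. The maps $g\mapsto\nabla_g\varphi_N'$ and $g\mapsto\nabla_g\psi_N$ are equicontinuous, by \eqref{e:P} and its analogue for the kernel $b\mu$. The first of them defines a continuous cocycle $c$ in the ultrapower of $L^2(G)$. The spectral theorem gives $\|(1-P)\varphi'_N\|_2\to0$, so $\int c(s)\mu(s)\,ds=0$. This makes $c$ orthogonal in $L^2(\mu)$ to all coboundaries. By $H_T$, $c(g)=b(g)\xi$ for an invariant vector $\xi$, and necessarily $\xi=(\psi_N)$. This contradicts the choice of $\varphi_N$ and proves the claim.

Let $\lambda(v)$ be the infimum of $\|\nabla\varphi\|_2/\|\varphi\|_2$ over non-zero functions supported in a union of $v$ unit balls. By amenability $\lambda(v)\to0$. Choose $\epsilon$ with $\theta+4\epsilon<1$, and let $Q$ contain $F_n(x)^{-1}F_n(xs)$ for all $n$, $x$ and $s\in\operatorname{supp}\mu$. Fix $N$ as in \eqref{e:uniform}. Given a competitor $\varphi$ for $\lambda(v)$, define for $y\in G$
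\[
\Phi_y(x)=\varphi'(yF_n(x))-\psi(yF_n(x))\,\omega_n(x).
\]
Each $\Phi_y$ is supported in $Cv$ unit balls, with $C=C(L,N)$. Writing $z=yF_n(x)$ and $g=F_n(x)^{-1}F_n(xs)$, we have
\[
\nabla_s\Phi_y(x)=\psi(z)\,\nabla_s(b\circ F_n-\omega_n)(x)+(\nabla_g\varphi'-b(g)\psi)(z)-\omega_n(xs)\nabla_g\psi(z).
\]
Integrate first in $y$, using unimodularity and \eqref{e:uniform}. Since $\|\nabla\sqrt{\chi_n}\|_2^2\le\|\nabla\chi_n\|_1\to0$, for suitable $n$ we obtain
\begin{align*}
\Big(\int\|\nabla(\sqrt{\chi_n}\,\Phi_y)\|_2^2\,dy\Big)^{1/2}&\le(\theta+2\epsilon)\|\nabla\varphi\|_2,\\
\Big(\int\|\sqrt{\chi_n}\,\Phi_y\|_2^2\,dy\Big)^{1/2}&\ge\|\varphi\|_2-(N+M)\|\nabla\varphi\|_2.
\end{align*}
Choosing a good $y$ gives $\lambda(Cv)\le(\theta+4\epsilon)\lambda(v)$ for all large $v$. Thus $\lambda(v)=O(v^{-\alpha})$ for some $\alpha>0$.

We finish as in \cite{CSC}. Suppose $\|\nabla\varphi\|_2\le\tau\|\varphi\|_2$ with $\tau$ small, and let $U$ be the ball of radius $c/\tau$, for a small constant $c$. The average of the right translates of $\varphi$ over $U$ has $L^2$-norm at least $\|\varphi\|_2/2$ and at most $\|\varphi\|_1|U|^{-1/2}$. Hence $|U|\le4|\{\varphi\ne0\}|$. With the bound on $\lambda$, this gives polynomial growth.
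\end{proof}

\begin{prop}\label{p:one}
If $\dim V=1$ and $G$ does not have polynomial growth, then in Lemma \ref{l:slope} we have $|B|=1$ almost everywhere.
\end{prop}

\begin{proof}
Let $A$ be in the essential range of $B$ and let $\epsilon>0$. Multiply $\chi_n$ by a non-negative representative of the indicator of $\{|B-A|<\epsilon\}$ and renormalize. By \eqref{e:slow} this is again a Reiter sequence. For it, Lemma \ref{l:slope}(i) gives a bounded $\omega$ such that $\vartheta=u-\omega-Ab$ satisfies
\[
\E\sup_{g\in Q}|\nabla_g\vartheta|^2\le C\epsilon^2.
\]
Here $Q$ is a large ball, and $Q$ and $C$ depend only on $L$. If $|A|<1$, this contradicts Lemma \ref{l:poly} when $\epsilon$ is small.

Suppose $|A|>1$. Let $\bar F_n$ be quasi-inverses of $F_n$ with uniform constants, and put $\chi_n'(y)=\int\chi_n(x)k_n(x,y)\,dx$. Then $1\le\|\chi'_n\|_1\le2$. Also $\|\nabla\chi'_n\|_1\le C\|\nabla\chi_n\|_1$, since
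\[
\nabla_s\chi'_n(y)=\iint(\chi_n(x')-\chi_n(x))\,k_n(x',ys)k_n(x,y)\,dx\,dx'.
\]
Whenever $k_n(x,y)>0$ we have $|\nabla(\vartheta_n\circ\bar F_n)|(y)\le2\sup_{g\in Q}|\nabla_g\vartheta_n(x)|$. So $\E'|\nabla(\vartheta\circ\bar F)|^2\le C\epsilon^2$, where $\E'$ is defined by the normalized $\chi_n'$. Finally, $b\circ\bar F$ differs from $A^{-1}(b-\vartheta\circ\bar F)$ by a bounded sequence. For small $\epsilon$, Lemma \ref{l:poly} applied to $\bar F$ again gives a contradiction.
\end{proof}

\section{BiLipschitz Classes of Nets}\label{sec:BL}

We first construct a density that is not a Jacobian, and then turn it into a net. Until \S\ref{sec:apps} the assumptions of \S\ref{sec:HT} remain in force.

\subsection{A density that is not a Jacobian}\label{sec:nonjac}

Fix $L$, and fix $\gamma\in G$ with $e:=b(\gamma)\ne0$. Let $m_0>|e|$ bound $|\nabla_\gamma u|$ for all realizations of $L$-Jacobians.

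\begin{defi}[Stretch]
A density $\rho$ is \emph{$m$-good} if there is a constant $C$ such that
\[
\Big|\int\chi\,\nabla_\gamma u\Big|\le m\|\chi\|_1+C\|\nabla\chi\|_1
\]
for every weight $\chi$ and every realization of an $L$-Jacobian that equals $\rho$ on $\{\chi>0\}$. It is \emph{of type $a\in\{1,2\}$} if, for some $C$ and all weights,
\[
\Big|\int\chi(\rho-a)\Big|\le\tfrac1{10}\|\chi\|_1+C\|\nabla\chi\|_1.
\]
\end{defi}

Every density is $m_0$-good. If $\rho$ is not $m$-good, then there are weights with $\|\chi\|_1=1$ and $\|\nabla\chi\|_1$ as small as we like, and corresponding realizations, with $|\int\chi\nabla_\gamma u|\ge m$.

The first lemma alternates two densities along the direction $\gamma$.

\begin{lemma}\label{l:gain}
There is $\delta=\delta(L)>0$ such that the following holds for $0\le m\le m_0$. If there are $m$-good densities $\rho^1$ and $\rho^2$ of types $1$ and $2$, then there is an $(m-\delta)$-good density.
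\end{lemma}

\begin{proof}
Choose $w\in V^*$ with $w(e)=1$ and put $c_n=\cos(w/n)$. Consider the density equal to $\rho^2$ on $\{c_n>0\}$ and to $\rho^1$ elsewhere, and suppose that for no $n$ is it $(m-\delta)$-good. We get a Reiter sequence with $\|\nabla\chi_n\|_1\le n^{-2}$, and $L$-Jacobians $\rho_n$ equal to these densities on $\{\chi_n>0\}$, such that $v:=\E[Be]$ satisfies $|v|\ge m-\delta$.

The sequence $c=(c_n)$ is slow. By \eqref{e:equi} it is distributed as the cosine of a uniform angle. For any slow $\psi\ge0$, apply the two properties of $\rho^2$ to the weights $\chi_n\psi_nc_n^+$, and those of $\rho^1$ to $\chi_n\psi_nc_n^-$. By \eqref{e:slow} we obtain, almost everywhere,
\[
|Be|\le m,\qquad\bar\rho\ge1.9\ \text{ on }\{c>0\},\qquad\bar\rho\le1.1\ \text{ on }\{c<0\}.
\]
It follows that $\E|Be-v|^2=\E|Be|^2-|v|^2\le2m_0\delta$ and that $\E[c\bar\rho]\ge0.8/\pi>1/4$.

Lemma \ref{l:slope}(ii) gives $\bar\rho=w(KBe)$. On the other hand, $w(Kv)$ is the conditional expectation of $\pair{dw}{J\cdot v}$, where $J_n\cdot v$ is a real-valued flow. So $\E[c\,w(Kv)]=0$ by \eqref{e:osc}. Therefore
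\[
\tfrac14<\E\big[c\,w(K(Be-v))\big]\le C_L\sqrt{2m_0\delta},
\]
which is false for small $\delta$.
\end{proof}

The second lemma restores the type by confining a density to thin slabs parallel to $\gamma$.

\begin{lemma}\label{l:reset}
Let $\dim V\ge2$ and let $\rho$ be $m$-good, with $m\geq0$. For each $a\in\{1,2\}$ and $\eta>0$ there is an $(m+\eta)$-good density of type $a$.
\end{lemma}

\begin{proof}
Choose $0\ne w\in V^*$ with $w(e)=0$. Let $h\ge0$ be a smooth periodic function of mean one, supported in an interval of one fortieth of each period. Put $\psi=h(w/r)$, and let $\rho'$ equal $\rho$ on $\{\psi>0\}$ and $a$ elsewhere. The indicator of $\operatorname{supp}h$ has a smooth periodic majorant of mean $1/20$, so \eqref{e:equi} shows that $\rho'$ is of type $a$ when $r$ is large.

Fix such an $r$ and suppose that $\rho'$ is not $(m+\eta)$-good. We get a Reiter sequence and realizations with $|\E[Be]|\ge m+\eta$. Since $\psi(x\gamma)=\psi(x)$, we have $\E[\psi\nabla_\gamma\omega]=0$ for every bounded $\omega$. Lemma \ref{l:slope}(i) then gives
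\[
\E[\psi\nabla_\gamma u]=\E[\psi Be]=\E[\bar\psi Be].
\]
By \eqref{e:equi} and \eqref{e:slow}, $|\bar\psi-1|\le C/r$. Hence $|\E[\psi\nabla_\gamma u]|\ge m+\eta-C/r$. But $\rho$ is $m$-good, so the weights $\chi_n\psi$ give
\[
|\E[\psi\nabla_\gamma u]|\le m\,\E\psi+C\|\nabla\psi\|_\infty\le m+C/r.
\]
The constants do not depend on $r$, so large $r$ gives a contradiction.
\end{proof}

\begin{thm}\label{thm:nonjac}
Suppose that $\dim V\ge2$ or that $G$ does not have polynomial growth. Then some density is not an $L$-Jacobian for any $L$.
\end{thm}

\begin{proof}
It is enough to find, for each integer $L$, a density and a compact set on which it agrees with no $L$-Jacobian. Indeed, the class of $L$-Jacobians is invariant under left translation, so we can then place disjoint translates of these compact patterns in a single density.

Let $\dim V\ge2$. Lemma \ref{l:reset} with $\eta=\delta/2$, followed by Lemma \ref{l:gain}, lowers any admissible $m\in[0,m_0-\delta]$ by $\delta/2$. Lemma \ref{l:gain} applied to the constant densities starts the process at $m_0-\delta$. After finitely many steps we reach an $m$-good density with $m<0$. If $\|\chi\|_1=1$ and $\|\nabla\chi\|_1$ is small, the right side of the defining inequality is negative. So no $L$-Jacobian agrees with this density on $\operatorname{supp}\chi$.

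Let $\dim V=1$. By Proposition \ref{p:one}, every density is $m$-good for every $m>|e|$. Lemma \ref{l:gain}, applied to the constant densities, gives an $m'$-good density with $m'<|e|$. Suppose that on each compact set it agrees with an $L$-Jacobian, and apply this to the supports of a Reiter sequence. The weights $\chi_n\psi_n$ with $\psi\geq0$ slow then give $|Be|\le m'$ almost everywhere. This contradicts Proposition \ref{p:one}.
\end{proof}

\subsection{From densities to nets}

\begin{lemma}\label{l:net}
Let $Z\subset G$ be a separated net. There is $M>0$ with the following property. For every density $\rho$ there are a separated net $Y_\rho\subset Z$ and functions $k^\rho_y\ge0$, indexed by $y\in Y_\rho$ and supported within a uniformly bounded distance of $y$, such that $\sum_yk^\rho_y=\rho$ and $\int k^\rho_y=M$.
\end{lemma}

\begin{proof}
Partition $G$ into uniformly bounded Borel cells $D_z\ni z$, $z\in Z$, with measures in an interval $[c,C]$, where $c>0$. Put $M=3C$. Join nearby points of $Z$ to form a connected, locally finite graph. The cube of a finite connected graph with at least three vertices has a Hamiltonian cycle \cite{Ka}. Taking a limit over an exhaustion gives a permutation of $Z$ with bounded displacement and no finite orbit.

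For each orbit $(z_i)_{i\in\Z}$, tile $\R$ by consecutive half-open intervals $I_i$ of length $\int_{D_{z_i}}\rho$. For $j\in\Z$, let $y_j$ be the point $z_i$ with $jM\in I_i$. These points are distinct because $|I_i|<M$. Put them in $Y_\rho$, and set
\[
k^\rho_{y_j}=\sum_i\frac{|I_i\cap[jM,(j+1)M)|}{|I_i|}\,\rho\,1_{D_{z_i}}.
\]
Since $|I_i|\ge c$, each sum involves boundedly many consecutive indices. The required properties follow.
\end{proof}

\begin{lemma}\label{l:many}
If a separated net $Z$ contains two inequivalent separated nets $Y^0,Y^1$, then it contains $2^{\aleph_0}$ pairwise inequivalent ones.
\end{lemma}

\begin{proof}
Divide $G$ into spherical shells $\Sigma_j$ of a large fixed width in a word metric. For $\alpha\in\{0,1\}^{\mathbb N}$, the set $Y(\alpha)=\bigcup_j(Y^{\alpha_j}\cap\Sigma_j)$ is a net, with constants independent of $\alpha$. Let $R_N$ be the set of pairs $(\alpha,\beta)$ for which some $N$-biLipschitz bijection $Y(\alpha)\to Y(\beta)$ sends a point of the ball $B(1,N)$ into that ball. A diagonal argument shows that $R_N$ is closed.

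Deleting a point from a net does not change its BL class, since one can shift along a ray with bounded steps. So if $\alpha$ is eventually $0$ and $\beta$ is eventually $1$, then $(\alpha,\beta)$ lies in no $R_N$. Such pairs are dense, so $\bigcup_NR_N$ is meager. By Mycielski's theorem \cite[Theorem 19.1]{Ke}, there is a Cantor set in which no two distinct points are related.
\end{proof}

\subsection{Application: Lie groups and polycyclic groups}\label{sec:apps}

We use the fact that simply connected real-triangulable Lie groups, and in particular nilpotent Lie groups, have property $H_T$; see \cite{De} and \cite[Corollary 1.9]{CT}.

\begin{proof}[Proof of Theorem \ref{thm:HT}]
Let $G'$ be an amenable unimodular group with $H_T$ that is quasi-isometric to $G$. If $G'$ has polynomial growth, replace it by a quasi-isometric nilpotent Lie group \cite{Br}. That group is neither trivial nor $\R$, so it has $\dim V\ge2$. In either case Theorem \ref{thm:nonjac} gives a density $\rho$ on $G'$ that is not a Jacobian.

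Choose a net $Z\subset G'$ so sparse that a quasi-isometry $G'\to G$ restricts to a biLipschitz map on $Z$. Suppose $f:Y_\rho\to Y_1$ is a biLipschitz bijection between the nets of Lemma \ref{l:net}. Extend it to a Borel quasi-isometry $F$ of $G'$, and put
\[
k(x,x')=M^{-1}\sum_{y\in Y_\rho}k^\rho_y(x)\,k^1_{f(y)}(x').
\]
Then $(F,k)$ realizes $\rho$ as a Jacobian, a contradiction. Lemma \ref{l:many} now gives $2^{\aleph_0}$ inequivalent nets in $Z$, and their images are inequivalent nets in $G$. There are no more than $2^{\aleph_0}$ nets, as each is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie} and Corollary \ref{cor:poly}]
A group is amenable and unimodular exactly when its nets are amenable metric spaces, and this condition is invariant under quasi-isometry \cite[\S4.F]{CH}. If it fails, all nets are BL equivalent by \cite{Wh}. If $G$ is quasi-isometric to $\R$, then ordering a net by its image in $\R$ gives a biLipschitz bijection with $\Z$.

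In the remaining case, $G$ is quasi-isometric to a simply connected real-triangulable group \cite[Lemma 6.7]{Co}. That group is again amenable and unimodular, and it has $H_T$, so Theorem \ref{thm:HT} applies.

A virtually polycyclic group is virtually a cocompact lattice in a connected solvable Lie group \cite[Theorem 4.28]{Ra}. That Lie group is amenable and unimodular, so Theorem \ref{thm:HT} applies here too.
\end{proof}

\section{Lattices in Nilpotent Lie Groups}\label{sec:nil}

\subsection{Rigid cones}

Let $G,G'$ be nilpotent Lie groups whose Lie algebras have the same associated Carnot algebra $\mg_0=V_1\oplus\dots\oplus V_\ell$. Let $G_0$ be the Carnot group, with dilations $\delta_t$. Using splittings of the lower central series and exponential coordinates, identify all three groups and algebras with the vector space $\mg_0$. Conjugating the bracket of $G$ by $\delta_t$ gives
\[
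[X,Y]_t:=\delta_t[\delta_t^{-1}X,\delta_t^{-1}Y]=[X,Y]_0+t\kappa(X,Y)+O(t^2).
\]
The term $\kappa$ is a cocycle and defines a class $[\kappa]\in H^2(\mg_0;\mg_0)$. The coboundaries are the maps
\[
d\beta(X,Y)=[\beta X,Y]_0+[X,\beta Y]_0-\beta[X,Y]_0,\qquad\beta\in\operatorname{End}\mg_0.
\]
Write $*_t$ for the group law of $[\,,]_t$, and $*$ for that of $G_0$. Primes denote the corresponding objects for $G'$. For a map $F:G\to G'$, a point $x$ and $r=1/t\ge1$, put
\[
F_{x,r}(z)=\delta_t\big(F(x)^{-1}F(x\,\delta_rz)\big).
\]
Let $U$ be the closed unit ball of a Euclidean norm in which the layers are orthogonal. As in \cite{LOW}, we call $\mg_0$ \emph{Pansu-rigid} if every graded automorphism acts on $V_1$ as a similarity.

\begin{thm}\label{thm:rigid}
Let $\mg_0$ be Pansu-rigid of step at least three, and let $F:G\to G'$ be a quasi-isometry. There is a graded automorphism $A$ of $\mg_0$ such that
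\begin{equation}\label{e:rate}
\sup_{x\in G}\,\sup_{z\in U}|F_{x,r}(z)-Az|=O(r^{-2/3}).
\end{equation}
Moreover, $A^{-1}\kappa'(A\,\cdot,A\,\cdot)$ is cohomologous to $\kappa$.
\end{thm}

A bounded change of $F$ changes $F_{x,r}$ by $O(1/r)$ on compact sets, so we may assume that $F$ is Borel. Let $\cS$ be the Lie group of maps $z\mapsto g*Az$, with $A$ a graded automorphism. We need two known facts.
\begin{enumerate}[(a)]
\item If $r_n\to\infty$, then a subsequence of $F_{x_n,r_n}$ converges locally uniformly to a homeomorphism of $G_0$ that is biLipschitz for the Carnot metric, with constants depending only on $F$ \cite{Pa1,Br}.
\item A biLipschitz map between connected open subsets of $G_0$ is the restriction of an element of $\cS$. Indeed, its Pansu differential is almost everywhere a graded automorphism \cite{Pa2}, hence a similarity. So the map is conformal and smooth \cite{CC}. Such maps are affine unless $G_0$ is the Iwasawa $N$-group of a rank one simple Lie group \cite{CO}, and those groups have step at most two.
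\end{enumerate}

In the left-invariant frame, a vector field on $G_0$ is a function $\xi=\sum\xi_j:G_0\to\mg_0$. The local flow of a smooth $\xi$ preserves the horizontal distribution exactly when
\begin{equation}\label{e:contact}
X\xi_j+[X,\xi_{j-1}]_0=0\qquad(X\in V_1,\ j\ge2).
\end{equation}
By (b), the smooth solutions form the Lie algebra $\mathfrak s$ of $\cS$. Averages of left translates of a solution are solutions, and $\mathfrak s$ is finite-dimensional. So every continuous distributional solution also lies in $\mathfrak s$.

\subsection{The derivative at infinity}

Define
\[
\eta(r)=\sup_x\,\inf_{\phi\in\cS}\,\sup_U|F_{x,r}-\phi|.
\]
This function is bounded, and it tends to zero by (a) and (b). For large $r$, the nearly optimal $\phi$ lie in a fixed compact subset of $\cS$. We obtain a rate of decay by a scaling argument of the kind used in elliptic regularity \cite{Si}. Different scales are related by the identity
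\begin{equation}\label{e:scales}
F_{x,r}(z_0*_t\delta_\theta z)=F_{x,r}(z_0)*'_t\delta_\theta F_{x\delta_rz_0,\,\theta r}(z).
\end{equation}

\begin{lemma}\label{l:decay}
We have $\eta(r)=O(r^{-2/3})$.
\end{lemma}

\begin{proof}
Otherwise there are $r_n=1/t_n\to\infty$ such that $\eta_n=\eta(r_n)$ satisfies
\[
r_n^{2/3}\eta_n\to\infty,\qquad\eta(\theta r_n)\le2\theta^{-2/3}\eta_n\quad(t_n\le\theta\le1).
\]
In particular $t_n=o(\eta_n)$. Choose $F_n=F_{x_n,r_n}$ at distance at least $\eta_n/2$ from $\cS$ on $U$, and choose $\phi_n\in\cS$ within $2\eta_n$ of $F_n$ on $U$. Define $\zeta_n$ by
\[
F_n(y)=\phi_n\big(y*\eta_n\zeta_n(y)\big).
\]

Fix $z_0$ and $\theta\in(0,1]$, and let $W=z_0*\delta_\theta(\frac12U)$. On compact sets the laws $*_t$ and $*'_t$ are within $O(t)$ of $*$. So \eqref{e:scales} gives, for large $n$ and $y\in W$,
\[
F_n(y)=\phi'_n(y)*\delta_\theta E_n(y)+O_{z_0,\theta}(t_n),\qquad|E_n|\le C\theta^{-2/3}\eta_n.
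\]
Here the $\phi'_n$ lie in a compact subset of $\cS$, and $C$ is independent of $z_0$ and $\theta$.

On compact subsets of $\cS$, distance in $\cS$ is comparable to uniform distance on any fixed ball. Taking $\theta=1$ and following a chain of overlapping sets $W$, we see that $\zeta_n$ is bounded on each compact set for large $n$. For general $\theta$ it follows that $\phi'_n=\phi_n\circ\exp(\eta_n\xi_n)$ with $\xi_n$ bounded in $\mathfrak s$. Expanding to first order in $\eta_n$,
\[
\zeta_n=\xi_n+\delta_\theta E'_n+o(1)\ \text{ on }W,\qquad|E'_n|\le C\theta^{-2/3}.
\]
The middle term has size at most $C\theta^{1/3}$. Since $\theta$ is arbitrary, the Arzel\`a--Ascoli argument gives a subsequence of $\zeta_n$ converging locally uniformly to a continuous $\zeta$. On each $W$ we then have $\zeta=\xi+\delta_\theta E$, with $\xi\in\mathfrak s$ and $|E|\le C\theta^{-2/3}$.

Consider the distribution $T=X\zeta_j+[X,\zeta_{j-1}]_0$, where $X\in V_1$ and $j\ge2$. Test it against a fixed smooth bump, dilated and translated into $W$ and normalized to have integral one. The field $\xi$ contributes nothing. The $X$-derivative of the bump has $L^1$-norm $O(\theta^{-1})$, so $\delta_\theta E$ contributes $O(\theta^{j-1-2/3})$, uniformly in $z_0$. Thus the mollifications of $T$ tend to zero, and $T=0$.

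Hence $\zeta$ solves \eqref{e:contact} and lies in $\mathfrak s$. But then $\phi_n\circ\exp(\eta_n\zeta)\in\cS$ is within $o(\eta_n)$ of $F_n$ on $U$, contrary to the choice of $F_n$.
\end{proof}

The exponent matters only because it exceeds $1/2$. Errors quadratic in $\eta(r)$ are then smaller than the term $t\kappa$ in the bracket.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Since $F_{x,r}(0)=0$, Lemma \ref{l:decay} gives graded automorphisms $A_{x,r}$ within $O(r^{-2/3})$ of $F_{x,r}$ on $U$. By \eqref{e:scales} with $z_0=0$, we have $|A_{x,r}-A_{x,\theta r}|=O(r^{-2/3})$ for $\frac12\le\theta\le1$. Summing over dyadic scales, $A_{x,r}$ converges to some $A_x$ at the rate $O(r^{-2/3})$. Applying \eqref{e:scales} with $\theta=1$ and $z_0=\delta_t(x^{-1}x')\to0$ shows that $A_x=A_{x'}$. This proves \eqref{e:rate}.

Next we smooth $F_r=\delta_t\circ F\circ\delta_r$ by a center of mass, as in \cite{KMX}. Let $\sigma$ be a smooth even probability density supported in $\frac12U$. Define $\tilde F(x)$ to be the solution $y$ of
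\[
\int\sigma(x^{-1}*_tz)\,\big(y^{-1}*'_tF_r(z)\big)\,dz=0.
\]
The $V_j$-component of the left side is $-y_j$ plus a polynomial in $y_1,\dots,y_{j-1}$. So the solution is unique and smooth in $x$. The construction commutes with left translations of the source and target. For $t=0$, with $A$ in place of $F_r$, it returns $A$. All derivatives in $x$ fall on $\sigma$. Hence \eqref{e:rate} shows that the derivative of $\tilde F$ in left-invariant frames is $a(x)=A+\epsilon(x)$, with $\epsilon=O(t^{2/3})$ uniformly in $x$.

For left-invariant fields $X,Y$, the Maurer--Cartan equation reads
\[
X(aY)-Y(aX)+[aX,aY]'_t-a[X,Y]_t=0.
\]
With $t$ fixed, integrate this against smooth compactly supported probability densities whose left-invariant derivatives tend to zero in $L^1$. The first two terms disappear in the limit. Let $\bar\epsilon$ be a limit point of the averages of $\epsilon$. Expanding the other two terms and applying $A^{-1}$ gives
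\[
d(A^{-1}\bar\epsilon)+t\big(A^{-1}\kappa'(A\,\cdot,A\,\cdot)-\kappa\big)=O(t^{4/3}).
\]
Divide by $t$ and let $t\to0$. Since the coboundaries form a closed subspace, the theorem follows.
\end{proof}

\begin{cor}\label{cor:covol}
Let $\mg_0$ be Pansu-rigid of step at least three, and suppose $[\kappa]\ne0$. Then two lattices or $\Lambda$-nets in $G$ are BL equivalent if and only if they have the same covolume.
\end{cor}

\begin{proof}
Equal covolumes give a bijection of bounded displacement \cite{DKLL}, and such a bijection is biLipschitz. Conversely, extend a biLipschitz bijection between nets of covolumes $v$ and $v'$ to a quasi-isometry of $G$, and let $A$ be given by Theorem \ref{thm:rigid}. After applying $\delta_t$ and multiplying by $\det\delta_t$, the counting measures of the two nets converge to $1/v$ and $1/v'$ times Haar measure. So \eqref{e:rate} gives $|\det A|=v'/v$.

Write $A=\delta_sR$, where $R$ lies in the compact group of graded automorphisms that are isometric on $V_1$. This group preserves some norm on $H^2(\mg_0;\mg_0)$, while $\delta_s$ multiplies $[\kappa]$ by $s^{-1}$. Since $A$ fixes $[\kappa]\ne0$, we have $s=1$. Hence $v=v'$.
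\end{proof}

\subsection{Application: dimension seven}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
A nilpotent Lie algebra of dimension at most six has a positive grading \cite[Proposition 4.1]{MS}. So the group has automorphisms of every positive determinant, and these are biLipschitz. They carry a lattice or $\Lambda$-net to a net of any prescribed constant covolume. Nets of the same constant covolume are related by a bijection of bounded displacement \cite[\S3]{DKLL}. This proves the first assertion.

For the second we use a member of the known list of seven-dimensional characteristically nilpotent Lie algebras. It has basis $X_1,\dots,X_7$, of weights $1,1,2,3,3,4,5$, and non-zero brackets
\begin{gather*}
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5,\\
[X_1,X_4]=X_6+X_7,\qquad[X_2,X_5]=X_6,\qquad[X_1,X_6]=[X_3,X_5]=X_7.
\end{gather*}
The Jacobi identity need only be checked on triples of total weight at most five. These are $(X_1,X_2,X_i)$ for $i=3,4,5$, and it holds on each. The structure constants are rational, so the group has lattices \cite[Theorem 2.12]{Ra}. The algebra $\mg_0$ is obtained by deleting $X_7$ from $[X_1,X_4]$. So $\kappa(X_1,X_4)=X_7$, and $\kappa$ vanishes on the other basis pairs.

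In $\mg_0$ we have $[X,[Y,X_3]_0]_0=(X\cdot Y)X_6$ for $X,Y\in V_1$, where $X_1,X_2$ are orthonormal. A graded automorphism rescales $X_3$ and $X_6$, so it is a similarity on $V_1$. Thus $\mg_0$ is Pansu-rigid, of step five.

For a $2$-cochain $\nu$, let $\nu_{ij}^k$ be the coefficient of $X_k$ in $\nu(X_i,X_j)$, and put
\[
\tau(\nu)=\nu_{12}^4+\nu_{13}^6+\nu_{14}^7-\nu_{25}^7.
\]
If $\beta X_i=\sum_k\beta_i^kX_k$, then
\[
\tau(d\beta)=(\beta_2^3-\beta_3^4)+(\beta_3^4-\beta_4^6)+(\beta_4^6-\beta_6^7)-(\beta_2^3-\beta_6^7)=0.
\]
But $\tau(\kappa)=1$. Hence $[\kappa]\ne0$, and Corollary \ref{cor:covol} applies.
\end{proof}

In particular, no lattice in this group is BL equivalent to one of its proper finite-index subgroups.

\end{document}
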